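\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,tikz}

\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\la}{\lambda}
\newcommand{\un}{\underline}
\newcommand{\ov}{\overline}
\newcommand{\Mod}{\text{-}\mathrm{mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
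\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Or}{Or}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\IC}{IC}

\begin{document}
\title[Arc algebras with arbitrary coefficients]{Arc algebras for perverse sheaves on orthogonal and Lagrangian Grassmannians with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $n\geq1$ we define a graded arc algebra $\B_n$ over $\Z[a,b]$ with a closed formula for its multiplication. Its specializations at $(0,1)$ and $(0,2)$ describe the Schubert-constructible perverse sheaves on the orthogonal and on the Lagrangian Grassmannian, with coefficients in any commutative Noetherian ring of finite global dimension. The first specialization is Morita equivalent over $\Z$ to the type $\rm D$ arc algebra of Ehrig and Stroppel. The second gives a different category in characteristic $2$.
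\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ehrig and Stroppel \cite{ES} constructed an arc algebra $\D_k$ whose finite dimensional modules are the Schubert-constructible perverse sheaves, with complex coefficients, on the isotropic Grassmannian $Y_k$ of type ${\rm D}_k$. In this article we prove their theorem over the integers and in every characteristic. We also extend it to the Lagrangian Grassmannian, where a different algebra appears at the prime $2$. Both results come from one arc algebra $\B_n$ with two parameters $a$ and $b$.

Let $\cX_1$ be the variety of maximal isotropic subspaces of the orthogonal space $\mathbb C^{2n+1}$. As a stratified variety it is $Y_{n+1}$. Let $\cX_2$ be the variety of Lagrangian subspaces of the symplectic space $\mathbb C^{2n}$. In both cases the Schubert cells are labelled by weights $\la\in\{\vee,\wedge\}^n$. To $\la$ we attach a cup diagram $\un\la$ in a half-plane, whose arcs may end on the boundary. Two of these form a circle diagram $\un\la\ov\mu$.

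Throughout, $\Bbbk$ is a commutative Noetherian ring of finite global dimension, for example $\Z$ or any field. We write $D(\cX,\Bbbk)$ for the Schubert-constructible bounded derived category and $\Perv(\cX,\Bbbk)$ for its perverse heart. Modules are finitely generated.

\begin{theoremA}
Let $n\geq1$.
\begin{enumerate}[1.)]
\item The free $\Z[a,b]$-module $\B_n$ on the oriented circle diagrams is a non-negatively graded algebra under the explicit product \eqref{product} (Theorem~\ref{thm:algebra}).
\item For $\kappa\in\{1,2\}$ and $A=\Bbbk\otimes\B_n(0,\kappa)$ there are equivalences
\[
\Perv(\cX_\kappa,\Bbbk)\simeq A\Mod,\qquad D(\cX_\kappa,\Bbbk)\simeq D^b(A\Mod)
\]
(Theorem~\ref{thm:main}).
\item The ring $\B_n(0,1)$ is Morita equivalent to the $\Z$-span $\D^\Z_{n+1}$ of the diagram basis of $\D_{n+1}$. Hence, for all $k\geq2$,
\[
\Perv(Y_k,\Bbbk)\simeq(\Bbbk\otimes\D_k^\Z)\Mod
\]
(Theorem~\ref{thm:typeD} and Corollary~\ref{cor:typeD}).
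\item If $2$ is invertible in $\Bbbk$, then $\Perv(\cX_2,\Bbbk)\simeq\Perv(\cX_1,\Bbbk)$. Over a field of characteristic $2$ this fails for every $n\geq2$, and the basic algebra of $\Perv(\cX_2,\Bbbk)$ is $\Bbbk\otimes\B_n(0,0)$ (Corollary~\ref{cor:lagrangian}).
\end{enumerate}
\end{theoremA}

The main theorem of \cite{ES} is the case $\Bbbk=\mathbb C$ of part 3.).

\subsection{An explicit example}
For $n=2$ the cup diagrams are
\begin{center}
\begin{tikzpicture}[thick]
\foreach \s/\p/\q in {0/\vee/\vee,2.8/\wedge/\vee,5.6/\vee/\wedge,8.4/\wedge/\wedge}{
\draw[gray,very thick] (\s,.2) -- (\s,-1);
\draw[thin] (\s,0) -- (\s+1.6,0);
\node at (\s+.6,.25) {$\p$};
\node at (\s+1.2,.25) {$\q$};}
\draw (.6,0) -- (.6,-1); \draw (1.2,0) -- (1.2,-1);
\draw (3.4,0) to[out=-90,in=0] (2.8,-.45); \draw (4,0) -- (4,-1);
\draw (6.2,0) .. controls +(0,-.6) and +(0,-.6) .. (6.8,0);
\draw (9,0) to[out=-90,in=0] (8.4,-.45);
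\draw (9.6,0) to[out=-90,in=0] (8.4,-.85);
\end{tikzpicture}
\end{center}
and the algebra $\B_2$ has rank $23$. Take $\la=\wedge\wedge$ and $\mu=\wedge\vee$. Then
\[
{}_\la(\B_2)_\la=\Z[a,b][y_0,y_1]/(y_0^2-ay_0,\ y_1^2-by_1),
\]
and there are basis vectors $u\in{}_\la(\B_2)_\mu$ and $u^*\in{}_\mu(\B_2)_\la$ with
\[
u^*u=b\,1_\mu,\qquad uu^*=b\,1_\la-y_1 .
\]
So the projective module for $\mu$ splits off the one for $\la$ when $b$ is invertible. For $\cX_1=\mathbb P^3$ this always happens. The variety $\cX_2$ is a quadric threefold, and the value $b=2$ reflects the singularity of its Schubert divisor, which is a quadric cone.

\subsection{Connections to earlier work}
The proof in \cite{ES} compares $\D_k$ with Braden's quiver description \cite{Braden}. That description is given for rational coefficients, and the comparison map has $2$ in its denominators. Braden leaves out the Lagrangian Grassmannian because the stabilizers in its conormal variety are disconnected. Over $\mathbb C$ that case reduces to the orthogonal one by Soergel's theory \cite{Soergel}, as pointed out in \cite[\S1.7]{ES}. Weidner \cite{Weidner} proved Koszulity for perverse sheaves on Grassmannians in large characteristic.

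More recent work concerns the additive anti-spherical Hecke categories. Bowman, De Visscher, Hazi and Norton \cite{BDHN} computed their $p$-Kazhdan--Lusztig polynomials for all Hermitian symmetric pairs. Their basic algebras were identified with arc algebras in type $\rm A$ in \cite{BDHS}, and in type $\rm D$ by Mills \cite{Mills}, over integral domains containing $\sqrt{-1}$. Grimont \cite{Grimont} also gives a quiver presentation of $\D_k$. The additive Hecke category is related to perverse sheaves by the results of Achar and Riche \cite{AR}, which assume good characteristic. In odd characteristic one can therefore expect to assemble the type $\rm D$ equivalence from \cite{AR} and \cite{Mills}. That route reaches neither $\Z$ nor characteristic $2$. To our knowledge these cases, and the algebra $\B_n$, are new.

\subsection{Origin of the diagrams and of the method}
We use \emph{multiplicative} Soergel bimodules, which describe sheaves without any restriction on the characteristic. This theory is due to Bezrukavnikov--Riche \cite{BR} and Taylor \cite{Taylor} over fields, and to Eberhardt--Eteve \cite{EE} over $\Z$. The theorem of \cite{EE}, recalled as Theorem~\ref{thm:EE}, is our main external input.

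We specialize the bimodules along a one-dimensional torus and record morphisms as matrices indexed by paths. This is modelled on the localization of the anti-spherical category in \cite{LW}, and the use of a semisimple generic fibre goes back to \cite{Soergel}. The reduction to fully commutative words is in the spirit of \cite{BDHN}. Our cup diagrams are halves of the symmetric diagrams of \cite{LS}, and they are closely related to the oriented Temperley--Lieb combinatorics of \cite{BDFHN}. The shape of the product formula was suggested by foam evaluation \cite{RW}.

The main new step is the exact computation of the resulting lattices of matrices (Proposition~\ref{prop:lattice}). They depend on the torus coordinate only through the two elements $a$ and $b$, and this is the source of the grading.

\section{The isotropic Grassmannians, weights and cup diagrams}

\subsection{Weights and Schubert cells}
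Fix $n\geq1$ and $\kappa\in\{1,2\}$. Let $G=\mathrm{SO}_{2n+1}(\mathbb C)$ if $\kappa=1$ and $G=\mathrm{PSp}_{2n}(\mathbb C)$ if $\kappa=2$. Choose a maximal torus, a Borel subgroup and a parabolic subgroup $T\subset B\subset P$ with $\cX_\kappa=P\backslash G$. The Weyl group $W$ has simple reflections $s_0,\dots,s_{n-1}$, with $W_P=\langle s_1,\dots,s_{n-1}\rangle$. Its longest element $w_0$ is central. For the stratified isomorphism $\cX_1\cong Y_{n+1}$ see \cite[3.1]{BP} and \cite[\S9.7]{ES}.

A \emph{weight} is a sequence $\la=\la_1\cdots\la_n$ of labels $\vee$ and $\wedge$. We identify $\vee$ with $+1$ and $\wedge$ with $-1$. The group $W$ acts on weights from the right: $s_0$ changes the first label, and $s_i$ for $i\geq1$ exchanges the labels at $i$ and $i+1$. Put $o=\vee\cdots\vee$. Then $x\mapsto ox$ is a bijection from the shortest representatives of $W_P\backslash W$ to the weights. The representative $x$ of $\la$ has length $\ell(\la)=\sum_{\la_j=\wedge}j$, and we let $\la$ label the Schubert cell $P\backslash Pw_0xB$, of codimension $\ell(\la)$.

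A \emph{word} is a finite sequence $\bi=(i_1,\dots,i_r)$ in $\{0,\dots,n-1\}$, and $\bi^*$ is its reverse. For every $\la$ we fix a reduced word $\bi_\la$ for its shortest representative.

\subsection{Cup diagrams and circle diagrams}
We draw in a right half-plane and call its boundary the \emph{wall}. A \emph{number line} is a horizontal half-line starting on the wall, with vertices $1,\dots,n$.

\begin{definition}
The \emph{cup diagram} $\un\la$ is drawn below a number line labelled by $\la$. Join neighbouring labels $\vee\wedge$ by a \emph{cup}, and repeat this, ignoring the vertices already joined. The remaining labels read $\wedge\cdots\wedge\vee\cdots\vee$. Join each remaining $\wedge$ to the wall by a \emph{wall arc}, and attach a downward \emph{ray} to each remaining $\vee$, without crossings. The mirror image above the line is $\ov\la$, and the union of $\un\la$ and $\ov\mu$ is the \emph{circle diagram} $\un\la\ov\mu$.

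An \emph{orientation} of $\un\la$ is a weight with opposite labels at the ends of each cup and with $\vee$ at each ray. Wall arcs impose no condition. We write $\Or(\un\la)$ for the set of orientations, and put $\Or(\un\la\ov\mu)=\Or(\un\la)\cap\Or(\un\mu)$.
\end{definition}

\subsection{Word diagrams}
Given a word $\bi$ of length $r$, draw number lines on levels $0,\dots,r$ from bottom to top, and attach downward rays to level $0$. Between levels $l-1$ and $l$ draw the following.
\begin{itemize}
\item[$\blacktriangleright$] If $i_l=i\geq1$, join $i$ and $i+1$ by a cap on level $l-1$ and by a cup on level $l$.
\item[$\blacktriangleright$] If $i_l=0$, join the vertex $1$ of each of the two levels to the wall, by disjoint arcs.
\end{itemize}
Join all other vertices by vertical segments. Call the result $C(\bi)$. Attaching upward rays to level $r$ gives the \emph{word diagram} $E(\bi)$. An orientation of either diagram is an orientation of all its curves in which the rays point downwards. It is recorded by one weight on each level.

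A \emph{path} for $\bi$ is a sequence of weights $(\nu^0,\dots,\nu^r)$ with $\nu^0=o$ and $\nu^l\in\{\nu^{l-1},\nu^{l-1}s_{i_l}\}$. Step $l$ is \emph{blocked} if $\nu^{l-1}s_{i_l}=\nu^{l-1}$. A path is \emph{admissible} if no step is blocked. The admissible paths are the orientations of $C(\bi)$, and those ending in $o$ are the orientations of $E(\bi)$.

\begin{lemma}\label{lem:reduced}
Up to an isotopy fixing the top level, $C(\bi_\la)$ is the union of $\un\la$ and some lines joining lower rays to the wall. In particular, taking the last weight is a bijection from the admissible paths for $\bi_\la$ to $\Or(\un\la)$.
\end{lemma}

\begin{proof}
We use induction on the length, for all reduced words at once. Let $i$ be the last letter and $\mu=\la s_i$.

If $i=0$, then $\mu_1=\vee$. The new letter creates a wall arc at $1$ and leads the old arc at $1$ to the wall. A cup $(1,j)$ thereby becomes a wall arc at $j$, and a ray becomes one of the additional lines.

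If $i\geq1$, then $\mu_i\mu_{i+1}=\wedge\vee$. So in $\un\mu$ the vertex $i$ is the right end of a cup or lies on a wall arc, and $i+1$ is the left end of a cup or lies on a ray. The new letter creates the cup $(i,i+1)$ and joins the two old arcs to a cup, a ray, a wall arc or an additional line. In every case we obtain the arcs of $\un\la$.
\end{proof}

\section{The graded algebra $\B_n$}

In this section a \emph{diagram} is a circle diagram or a word diagram. For a condition $\mathsf c$ we write $[\mathsf c]$ for its indicator function.

\subsection{Faces and their signs}
The vertices cut each number line into \emph{gaps} $0,\dots,n$, where gap $g$ lies between $g$ and $g+1$. For a weight $\nu$ define the \emph{colour}, \emph{sign} and \emph{height} of a gap by
\[
c_g=\begin{cases}a&g\text{ even},\\ b&g\text{ odd},\end{cases}\qquad
\sigma_g=\prod_{j>g}(-1)^j\nu_j,\qquad h_g=\sum_{j>g}\nu_j,
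\]
and put $\rho_g=c_g\sigma_g$. Thus
\begin{equation}\label{adjacent}
\sigma_{j-1}\sigma_j=(-1)^j\nu_j .
\end{equation}

A \emph{face} of a diagram is a connected component of its complement in the half-plane. It is a \emph{wall face} if it meets the wall. A component of a diagram is a circle, an \emph{interval} with both ends on the wall, or a line containing a ray. Each bounded face is the inner neighbour of exactly one circle or interval, its \emph{outer boundary}. It is a wall face precisely in the second case, and then the outer neighbour of the interval is a wall face as well.

\begin{lemma}\label{lem:faces}
Let $E$ be an orientable diagram.
\begin{enumerate}[1.)]
\item For a given orientation, $c_g$, $\sigma_g$ and $h_g$ depend only on the face $F$ containing the gap. If $F$ is unbounded, they do not depend on the orientation.
\item The signs $\sigma_F$ of the bounded faces form a system of free $\{\pm1\}$-valued coordinates on $\Or(E)$.
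\end{enumerate}
\end{lemma}

\begin{proof}
Two gaps in the same face are linked by passages of two kinds. The first goes past a whole cup or cap. The vertices passed then come in pairs of opposite parity and opposite labels. The second goes vertically to the next level, and at most permutes the labels to the right of the gap. Neither changes $c$, $\sigma$ or $h$. Unbounded faces are reached from gap $n$ by crossing rays only, which proves 1.).

Now keep the signs of the unbounded faces, choose the others freely, and define labels by \eqref{adjacent}. The two ends of a cup, cap or vertical segment have the same pair of adjacent faces, and both faces adjacent to a ray are unbounded. So the labels form an orientation, and it has the chosen signs.
\end{proof}

We write $c_F,\sigma_F,h_F,\rho_F$ for the resulting functions on $\Or(E)$, and put
\[
\rho(E)=\prod_{F\text{ bounded}}\rho_F,\qquad \rho_{\la\mu}=\rho(\un\la\ov\mu).
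\]

\subsection{The space of circle diagrams}

\begin{definition}
Let $\cO(E)$ be the $\Z[a,b]$-algebra of functions $\Or(E)\to\Z[a,b]$ generated by
\[
y_F=c_F\,[\sigma_F=-1]\quad(F\text{ a wall face}),\qquad
x_j=ab\,[\nu_j=\vee]\quad(j\text{ a vertex}).
\]
It is zero if $E$ is not orientable. For a bounded face $F$ put $z_F=y_F$ if $F$ is a wall face. Otherwise put $z_F=x_j$ for a rightmost vertex $j$ of its outer boundary.
\end{definition}

\begin{lemma}\label{lem:basis}
If $E$ is orientable, the square-free monomials in the $z_F$ form a basis of $\cO(E)$. Dividing each by its monomial factor in $a,b$ gives a basis of $\Z^{\Or(E)}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:faces} and \eqref{adjacent}, the signs of the bounded wall faces and one label on each circle are free coordinates on $\Or(E)$. Each $z_F$ is $a$, $b$ or $ab$ times the indicator function of one value of one coordinate. This gives the second claim, and shows that the monomials are independent and span a subalgebra.

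This subalgebra contains all generators. Indeed, $y_F$ is constant for unbounded $F$, and $x_j$ is constant for $j$ on a line. On a circle any two of the $x_j$ are equal or add up to $ab$. If $j$ lies on an interval between $F$ and $F'$, then $x_j$ or $ab-x_j$ equals
\[
ab\,[\sigma_F\neq\sigma_{F'}]=c_{F'}y_F+c_Fy_{F'}-2y_Fy_{F'}.\qedhere
\]
\end{proof}

We now set
\[
\B_n=\bigoplus_{\la,\mu}{}_\la(\B_n)_\mu,\qquad {}_\la(\B_n)_\mu=\cO(\un\la\ov\mu).
\]
By the two lemmas, its monomial basis is indexed by the oriented circle diagrams.

\subsection{The multiplication rule}
For $f\in{}_\la(\B_n)_\mu$ and $g\in{}_\mu(\B_n)_\eta$ define a function on $\Or(\un\la\ov\eta)$ by
\begin{equation}\label{product}
(f\cdot g)(\nu)=
\begin{cases}
\dfrac{\rho_{\mu\mu}(\nu)\,\rho_{\la\eta}(\nu)}{\rho_{\la\mu}(\nu)\,\rho_{\mu\eta}(\nu)}\,f(\nu)g(\nu)&\text{if }\nu\in\Or(\un\mu),\\[2mm]
0&\text{otherwise.}
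\end{cases}
\end{equation}
Products with different middle indices are zero. Let $\alpha_{\la\mu}$ be the number of bounded faces of colour $a$ in $\un\la\ov\mu$. If the values of $f\in{}_\la(\B_n)_\mu$ lie in $a^d\Z[b]$, put
\[
\deg f=2d+\alpha_{\la\la}+\alpha_{\mu\mu}-2\alpha_{\la\mu}.
\]

\begin{theorem}\label{thm:algebra}
The product \eqref{product} makes $\B_n$ an associative unital $\Z[a,b]$-algebra, non-negatively graded with $\deg a=2$ and $\deg b=0$. The identifications $\cO(\un\la\ov\mu)=\cO(\un\mu\ov\la)$ define an anti-automorphism.
\end{theorem}

The essential point is that $f\cdot g$ lies in $\cO(\un\la\ov\eta)$. We prove the theorem at the end of the next section. Note that under the substitution
\begin{equation}\label{tilde}
\tilde f=f\,\rho_{\mu\mu}/\rho_{\la\mu}\qquad(f\in{}_\la(\B_n)_\mu)
\end{equation}
the rule \eqref{product} becomes the pointwise product of functions extended by zero. We write $\B_n(a_0,b_0)$ for the specialization of $\B_n$ at $a=a_0$, $b=b_0$.

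\section{Multiplicative Soergel bimodules diagrammatically}\label{sec:bimodules}

\subsection{The comparison theorem}
The cocharacter lattice of $T$ is $\mathbb Y=\Z^n$ if $\kappa=1$, and $\mathbb Y=\Z^n+\Z(\frac12,\dots,\frac12)$ if $\kappa=2$. The reflections act on the coordinates as they do on weights. Let $R=\Z[\mathbb Y]$, and let
\[
\BS(\bi)=R\otimes_{R^{s_{i_1}}}R\otimes\cdots\otimes_{R^{s_{i_r}}}R
\]
be the Bott--Samelson bimodule of a word. Put $S=\Z[t^{\pm1}]$ and $K=\Q(t)$. Each weight defines a character
\[
\chi_\nu\colon R\to S,\qquad e^y\mapsto t^{\kappa(\nu_1y_1+\dots+\nu_ny_n)}.
\]
In this section we specialize
\[
a=t-t^{-1},\qquad b=\begin{cases}1&\kappa=1,\\ t+t^{-1}&\kappa=2,\end{cases}
\qquad\text{so that }ab=t^\kappa-t^{-\kappa}.
\]
Accordingly $\cO(E)$ now denotes the $S$-algebra of $S$-valued functions with the same generators. It has the same basis as before. We abbreviate $\cO(\bi)=\cO(E(\bi))$.

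\begin{theorem}\label{thm:comparison}
There are additive maps
\[
\Phi\colon\Hom_{R\otimes R}(\BS(\bi_\mu),\BS(\bi_\la))\longrightarrow\cO(\un\la\ov\mu)
\]
with the following properties.
\begin{enumerate}[1.)]
\item They take composition to the product \eqref{product}, identities to the constant function $1$, and the left action of $f\in R$ to multiplication by $\chi_o(f)$.
\item Their images span $\cO(\un\la\ov\mu)$ over $S$.
\item They kill every morphism which factors through some $\BS(\bj)$ with first letter $j_1\geq1$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of the section.

\subsection{Elementary morphisms}
Let $\varpi_i$ be the $(i+1)$-st standard basis vector of $\Z^n$, except that $\varpi_0=(\frac12,\dots,\frac12)$ if $\kappa=2$. It pairs to $1$ with the $i$-th simple root. Hence $R$ is free over $R^{s_i}$ with basis $1,e^{\varpi_i}$. It is a Frobenius extension with trace
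\[
\partial_i(f)=(f-s_if)/\delta_i,\qquad \delta_i=e^{\varpi_i}-e^{s_i\varpi_i},
\]
and dual basis $-e^{s_i\varpi_i},1$. We obtain bimodule maps
\begin{align*}
\mathrm{out}_i&\colon\BS(i)\to R,& f\otimes g&\mapsto fg,\\
\mathrm{in}_i&\colon R\to\BS(i),&1&\mapsto e^{\varpi_i}\otimes1-1\otimes e^{s_i\varpi_i},\\
\mathrm{sp}_i&\colon\BS(i)\to\BS(i,i),&f\otimes g&\mapsto f\otimes1\otimes g,\\
\mathrm{mg}_i&\colon\BS(i,i)\to\BS(i),&f\otimes h\otimes g&\mapsto f\partial_i(h)\otimes g.
\end{align*}
The bimodule $\BS(i)$ is self-dual, with unit $\mathrm{sp}_i\,\mathrm{in}_i$ and counit $\mathrm{out}_i\,\mathrm{mg}_i$.

If $|i-j|\geq2$, there is also an isomorphism of rings and bimodules $\BS(i,j)\cong\BS(j,i)$. To see this, note that $R$ is generated by $R^{s_i}$ and $R^{s_j}$, because $\mathbb Y$ is spanned by the fundamental coweights. So both bimodules are quotients of $R\otimes R$. Being free of rank $4$ over $R$, both equal the image of $R\otimes R\to R^4$, $f\otimes g\mapsto(f\,x(g))_{x\in\langle s_i,s_j\rangle}$.

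Put $r_i(\nu)=\chi_\nu(\delta_i)$. It is non-zero exactly when $\nu s_i\neq\nu$, and $r_i(\nu s_i)=-r_i(\nu)$. Define
\[
\theta_g=t^{(\kappa-1)h_g}\quad(g\text{ even}),\qquad \theta_g=\sigma_g\,t^{(\kappa-1)h_g}\quad(g\text{ odd}).
\]
If $\nu s_i\neq\nu$, then $r_i=\nu_{i+1}ab$ for $i\geq1$, and $r_0=t^{(\kappa-1)h_1}\nu_1a$. By \eqref{adjacent} this reads
\begin{equation}\label{roots}
r_i=(-1)^{i+1}\rho_i\rho_{i+1}=(-1)^{i+1}\rho_i\rho_{i-1}\quad(i\geq1),\qquad r_0=-\theta_1\rho_0 .
\end{equation}

The next lemma will remove the factors $\theta$, and with them the explicit dependence on $t$.

\begin{lemma}\label{lem:units}
If $F$ is a wall face of $E$, then $\theta_F$ is a unit of $\cO(E)$.
\end{lemma}

\begin{proof}
For $\kappa=1$ we have $\theta_F=1$ or $\theta_F=\sigma_F=1-2y_F$, and $\theta_F^2=1$. Let $\kappa=2$. On unbounded faces $\theta_F$ is a constant unit. By induction along outer boundaries it suffices to treat $\theta_F/\theta_{F'}$ for adjacent wall faces $F$ and $F'$ of colours $a$ and $b$. By \eqref{adjacent} we have $h_F-h_{F'}=-\sigma_F\sigma_{F'}$. Since $t^{\pm1}=(b\pm a)/2$, we get
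\[
(\theta_F/\theta_{F'})^{\pm1}=\sigma_{F'}t^{\mp\sigma_F\sigma_{F'}}=\tfrac12(\rho_{F'}\mp\rho_F)=t^{\mp1}-y_{F'}\pm y_F\in\cO(E).\qedhere
\]
\end{proof}

\subsection{Morphisms as matrices}
Let $M(\bi)=K\otimes_R\BS(\bi)$, formed with $\chi_o$ on the left. It is a finite dimensional commutative $K$-algebra and a right module over $R_K=K\otimes R$.

\begin{lemma}\label{lem:paths}
The algebra $M(\bi)$ is a product of local algebras $M_p$ indexed by the paths $p=(\nu^0,\dots,\nu^r)$, with residue maps $f_0\otimes\dots\otimes f_r\mapsto\prod_l\chi_{\nu^l}(f_l)$. If $p$ is admissible, then $M_p=K$. Otherwise $M_p$ has no one-dimensional direct summand as a right $R_K$-module.
\end{lemma}

\begin{proof}
We add one letter at a time. Let $M$ be a local factor on which $R$ acts with generalized character $\chi_\nu$, and let $s=s_i$.

If $\nu s\neq\nu$, then $\delta_i$ is invertible on $M$. So $M\otimes_{R^s}R$ is the product of $M$ and its twist by $s$.

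If $\nu s=\nu$, let $\mathfrak n\subset R_K^s$ be the kernel of $\chi_\nu$. Then $A=R_K/\mathfrak nR_K$ is isomorphic to $K[x]/(x^2)$. The algebra $M\otimes_{R^s}R$ is local, and its reduction modulo $\mathfrak n$ is the free $A$-module $(M/M\mathfrak n)\otimes_KA$. A one-dimensional summand would survive this reduction, which is impossible. Later unblocked steps only twist the module.
\end{proof}

On finite dimensional $R_K$-modules consider the additive functor
\[
V(M)=\operatorname{soc}M/(\operatorname{soc}M\cap\operatorname{rad}M).
\]
It fixes simple modules and kills modules without simple summands. So $V(M(\bi))$ is the space of $K$-valued functions on the admissible paths. A bimodule map $\phi$ induces the matrix $V(\phi)$ of its components between the one-dimensional factors $M_p$. These components vanish unless the two paths have the same last weight.

The decomposition of Lemma~\ref{lem:paths} is built letter by letter. Hence a map $\mathrm{id}\otimes\psi\otimes\mathrm{id}$ changes only the segment of a path on which $\psi$ acts, by a matrix which depends only on that segment. The commutation isomorphism matches segments with the same end points. Composing the other elementary maps with the residue maps gives
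\begin{equation}\label{local}
\begin{aligned}
(\mathrm{out}_if)(\nu)&=f(\nu,\nu),&
(\mathrm{in}_if)(\nu,\nu')&=[\nu=\nu']\,r_i(\nu)f(\nu),\\
(\mathrm{sp}_if)(\nu,\nu',\nu'')&=f(\nu,\nu''),&
(\mathrm{mg}_if)(\nu,\nu'')&=\sum_{\nu'}\frac{f(\nu,\nu',\nu'')}{r_i(\nu')}.
\end{aligned}
\end{equation}
Only the relevant segment is displayed, and $f$ is read as zero on paths which are not admissible.

Let $\Gamma(\bi)$ be the $S$-span of the functions $V(\phi)(1)$ for all bimodule maps $\phi\colon R\to\BS(\bi)$. It is a finitely generated $S$-module of functions on $\Or(E(\bi))$. A bimodule map $\BS(\bi)\to\BS(\bj)$ takes $\Gamma(\bi)$ into $\Gamma(\bj)$. Define
\[
\varphi_\bi=\rho(E(\bi))^{-1}\prod_{l=1}^r\rho_{i_l}(\nu^l).
\]
The sign $\sigma_g$ changes only at letters $g$, and $\nu^0=\nu^r$. So we may replace all $\nu^l$ by $\nu^{l-1}$ in this formula. Thus $\varphi_\bi$, like \eqref{local}, is symmetric under reversal of words.

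\begin{prop}\label{prop:lattice}
For every word $\bi$ we have $\Gamma(\bi)=\varphi_\bi\,\cO(\bi)$.
\end{prop}

\subsection{Local moves}
We prove the proposition by shortening words. Consider the following replacements of consecutive letters:
\begin{enumerate}[(M1)]
\item $ij\to ji$ for $|i-j|\geq2$;
\item $ii\to i$;
\item $iji\to i$ for $i,j\geq1$ with $|i-j|=1$;
\item $1010\to10$ and $0101\to01$.
\end{enumerate}

\begin{lemma}\label{lem:moves}
Let $\bj$ arise from $\bi$ by one of these moves. Then $E(\bj)$ arises from $E(\bi)$ by an isotopy and possibly the removal of one circle or interval. If $\Gamma(\bj)=\mathfrak a\,\varphi_\bj\,\cO(\bj)$ for an $S$-submodule $\mathfrak a\subset K$, then $\Gamma(\bi)=\mathfrak a\,\varphi_\bi\,\cO(\bi)$.
\end{lemma}

\begin{proof}
We describe the change of the diagram in each case. It shows that either both diagrams are orientable or neither is, and we may assume that both are. Put $N=\Gamma(\bj)$, which is an $\cO(\bj)$-module by hypothesis. We regard functions on $\Or(E(\bj))$ as functions on $\Or(E(\bi))$. All signs $\pm$ below are constant.

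\smallskip\noindent$\blacktriangleright$ \emph{Move (M1).} The diagrams are isotopic and $\varphi_\bi=\varphi_\bj$. The commutation isomorphism identifies $\Gamma(\bi)$ with $N$.

\smallskip\noindent$\blacktriangleright$ \emph{Move (M2).} The diagram $E(\bi)$ has one more bounded face $F$, containing gap $i$ of the middle level. It is enclosed by a circle if $i\geq1$ and by an interval if $i=0$. The additional letter contributes $\rho_F$, so $\varphi_\bi=\varphi_\bj$. Moreover $\cO(\bi)=\cO(\bj)\oplus z_F\cO(\bj)$.

The basis $1,e^{\varpi_i}$ of the middle tensor factor splits $\BS(i,i)$ into two copies of $\BS(i)$. Hence $\Gamma(\bi)=N\oplus\xi N$, where $\xi$ is the value of $\chi_\nu(e^{\varpi_i})$ on the middle level. It remains to see that $1,\xi$ is a basis of $\cO(\bi)$ over $\cO(\bj)$.

For $i\geq1$ we have $\xi=t^{-\kappa}+x_{i+1}=t^{-\kappa}+z_F$. For $i=0$ we have $\xi=t^{-1}+x_1$ if $\kappa=1$, and $\xi=\theta_F$ if $\kappa=2$. In both cases $\xi\in\cO(\bi)$, so $\xi=A+A'y_F$ with $A,A'\in\cO(\bj)$. Comparing the two values of $\sigma_F$ and using \eqref{roots} gives
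\[
aA'=\xi|_{\sigma_F=-1}-\xi|_{\sigma_F=1}=-r_0|_{\sigma_F=1}=a\,\theta_1 .
\]
Gap $1$ lies in a wall face of $E(\bj)$, so $A'$ is a unit by Lemma~\ref{lem:units}.

\smallskip\noindent$\blacktriangleright$ \emph{Move (M3).} The diagrams are isotopic. In an admissible path the two middle levels carry the same weight, since otherwise the last step would be blocked. At this weight $\varphi_\bi=\rho_i\rho_j\varphi_\bj$, and both $r_i$ and $r_j$ equal $\pm\rho_i\rho_j$. By \eqref{local} the maps
\[
(1\otimes\mathrm{in}_j\otimes1)\,\mathrm{sp}_i\qquad\text{and}\qquad\mathrm{mg}_i\,(1\otimes\mathrm{out}_j\otimes1)
\]
act as multiplication by $r_j$ and by $r_i^{-1}$. Hence $\Gamma(\bi)=\rho_i\rho_jN$.

\smallskip\noindent$\blacktriangleright$ \emph{Move (M4).} By symmetry it suffices to treat $1010\to10$. Let $Z$ be the face containing gap $2$ along these four letters. It also contains gap $0$ below the last letter. Let $F$ and $F'$ be the faces containing gap $1$ just above the first and the third letter. Both are wall faces of colour $b$ adjacent to $Z$. The face $F$ is enclosed by an interval, and removing this interval gives $E(\bj)$. Therefore
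\[
\cO(\bi)=\cO(\bj)\oplus y_F\cO(\bj),\qquad \varphi_\bi=\frac{\rho_F\rho_Z}{\rho_F}\,\varphi_\bj=\rho_Z\,\varphi_\bj .
\]
We must show that $\Gamma(\bi)=\rho_Z(N+y_FN)$.

Form the two maps displayed under (M3) for the subword $101$, and call them $\iota_1$ and $\pi_1$. Form them also for the subword $010$, and call them $\iota_2$ and $\pi_2$. By \eqref{local} and \eqref{roots},
\begin{align*}
\iota_1f&=\pm\rho_Z\theta_Ff,&\pi_1(\rho_Zg)&=\pm b^{-1}\bigl(g|_{\sigma_F=1}-g|_{\sigma_F=-1}\bigr),\\
\iota_2f&=\pm\rho_Z\rho_F[\sigma_F=\sigma_{F'}]f,&\pi_2(\rho_Zg)&=\pm\theta_{F'}^{-1}\,g|_{\sigma_F=\sigma_{F'}}.
\end{align*}
Let $\rho_Zg\in\Gamma(\bi)$ and write $g=g_0+y_Fg_1$ with $g_0,g_1$ independent of $\sigma_F$. The map $\pi_1$ shows that $g_1\in N$. The map $\pi_2$ and Lemma~\ref{lem:units} show that $g_0+y_{F'}g_1\in N$. So $g\in N+y_FN$.

For the other inclusion note that $\rho_F[\sigma_F=\sigma_{F'}]=b-y_F-y_{F'}$. The substitution $\sigma_F=-\sigma_{F'}$ is a homomorphism of $\cO(\bj)$-algebras $\cO(\bi)\to\cO(\bj)$ with kernel $(b-y_F-y_{F'})\cO(\bj)$. It sends the unit $\theta_F$ to a unit. Hence $\theta_F$ and $b-y_F-y_{F'}$ form a basis of $\cO(\bi)$ over $\cO(\bj)$, and $\iota_1N+\iota_2N=\rho_Z(N+y_FN)$.
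\end{proof}

Let $m(\bi)$ be the number of components of $E(\bi)$ which join a lower ray to the wall. It is unchanged by the moves. Put $\la^{(m)}=\wedge^m\vee^{n-m}$.

\begin{lemma}\label{lem:ideal}
There are finitely generated $S$-submodules $\mathfrak a_0,\dots,\mathfrak a_n$ of $K$ such that $\Gamma(\bi)=\mathfrak a_{m(\bi)}\,\varphi_\bi\,\cO(\bi)$ for all words $\bi$.
\end{lemma}

\begin{proof}
We may assume that $E(\bi)$ is orientable. Apply moves until no word in the commutation class admits (M2), (M3) or (M4). By Tits' solution of the word problem \cite[Theorem 3.3.1]{BB}, the resulting word is reduced, and its commutation class contains all reduced words of its product $x$.

None of these words begins or ends with a letter $i\geq1$, because such a step is blocked at $o$. So $x$ is shortest in $W_PxW_P$, which means that $ox=\la^{(m)}$ for some $m$. Thus the moves lead from $\bi$ to $\bi_{\la^{(m)}}$. By Lemma~\ref{lem:reduced} we have $m=m(\bi)$, and $E(\bi_{\la^{(m)}})$ has exactly one orientation. For this word the asserted equality therefore defines $\mathfrak a_m$. Now apply Lemma~\ref{lem:moves}.
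\end{proof}

\subsection{Proof of the comparison theorem}
By Lemma~\ref{lem:reduced}, a bimodule map $\phi\colon\BS(\bi_\mu)\to\BS(\bi_\la)$ has one matrix entry for each $\nu\in\Or(\un\la\ov\mu)$. So $V(\phi)$ is a function on this set, and composition is the pointwise product. Let $H_{\la\mu}$ be the $S$-span of these functions.

For $\nu\in\Or(\un\mu)$, let $(\nu^0,\dots,\nu^r)$ be the admissible path for $\bi_\mu$ which ends in $\nu$, and put
\[
\rho^+_\mu=\prod_l\rho_{i_l}(\nu^l),\quad
\rho^-_\mu=\prod_l\rho_{i_l}(\nu^{l-1}),\quad
r_\mu=\prod_lr_{i_l}(\nu^{l-1}),\quad
\psi_\mu=\frac{\rho_\mu^+\rho_\mu^-}{r_\mu\,\rho_{\mu\mu}}.
\]
Self-duality gives a bijection
\[
\Hom(\BS(\bi_\mu),\BS(\bi_\la))\to\Hom(R,\BS(\bi_\la\bi_\mu^*)),\qquad\phi\mapsto(\phi\otimes\mathrm{id})\circ\mathrm{coev},
\]
where $\mathrm{coev}$ is built from the nested units $\mathrm{sp}_i\,\mathrm{in}_i$. By \eqref{local} we have $V(\mathrm{coev})(1)=r_\mu$. Hence $\Gamma(\bi_\la\bi_\mu^*)=r_\mu H_{\la\mu}$.

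By Lemma~\ref{lem:reduced}, the diagram $E(\bi_\la\bi_\mu^*)$ differs from $\un\la\ov\mu$ only by lines joining rays to the wall. These change neither the orientations nor the bounded faces, nor the ring $\cO$. So $\varphi_{\bi_\la\bi_\mu^*}=\rho_\la^+\rho_\mu^-/\rho_{\la\mu}$, and Lemma~\ref{lem:ideal} gives
\begin{equation}\label{H}
H_{\la\mu}=\mathfrak a_m\,\psi_\mu\,\frac{\rho^+_\la}{\rho^+_\mu}\,\frac{\rho_{\mu\mu}}{\rho_{\la\mu}}\;\cO(\un\la\ov\mu),\qquad m=m(\bi_\la\bi_\mu^*).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:lattice}]
We must show that $\mathfrak a_m=S$. Take $\la=\mu=\la^{(m)}$, so that $m(\bi_\mu\bi_\mu^*)=m$. The letter $i<m$ occurs $m-i$ times in $\bi_\mu$, and no other letters occur. Put $c_{-1}=1$. By \eqref{roots}, each value of $\rho_\mu^+\rho_\mu^-/r_\mu$ is a unit of $S$ times
\[
\prod_{i=0}^{m-1}(c_i/c_{i-1})^{m-i}=c_0c_1\cdots c_{m-1}=\pm\rho_{\mu\mu}.
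\]
So $\psi_\mu$ takes values in $S^\times$. By \eqref{H}, the values of $H_{\mu\mu}$ at any one orientation form the module $\mathfrak a_m$. But $H_{\mu\mu}$ is a unital $S$-algebra, so $\mathfrak a_m$ is a subring of $K$ which is finite over $S$. Since $S$ is integrally closed, $\mathfrak a_m=S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
For any $\mu$ we now know that $H_{\mu\mu}=\psi_\mu\cO(\un\mu\ov\mu)$ is a unital ring. As it contains $1$ and $\psi_\mu^2$, the function $\psi_\mu$ is a unit of $\cO(\un\mu\ov\mu)$. Restriction of functions maps $\cO(\un\mu\ov\mu)$ to $\cO(\un\la\ov\mu)$, since it maps generators to generators. So $\psi_\mu$ can be dropped from \eqref{H}, and
\[
\Phi(\phi)=V(\phi)\,\frac{\rho^+_\mu}{\rho^+_\la}\,\frac{\rho_{\la\mu}}{\rho_{\mu\mu}}
\]
has property 2.). Property 1.) follows from \eqref{tilde}. Property 3.) holds because such a word $\bj$ has no admissible path.
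\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebra}]
Let $a,b$ be indeterminates again. By \eqref{tilde}, the product is associative over $\Q(a,b)$, with unit the sum of the constant functions $1_\la\in\cO(\un\la\ov\la)$.

For a basis vector $f$, the function $\tilde f$ is a Laurent monomial in $a,b$ times an integer-valued function. For fixed $\la,\mu$ these integer-valued functions form a basis of $\Z^{\Or(\un\la\ov\mu)}$, by Lemma~\ref{lem:basis}. So every structure constant has the form $c\,a^ib^j$ with $c,i,j\in\Z$. By Theorem~\ref{thm:comparison} for $\kappa=2$, the element $c\,(t-t^{-1})^i(t+t^{-1})^j$ lies in $\Z[t^{\pm1}]$. If $c\neq0$, its behaviour at $t=1$ and $t=\sqrt{-1}$ shows that $i,j\geq0$. Hence $\B_n$ is closed under the product.

The anti-automorphism and the additivity of degrees can be read off from \eqref{product}. Each bounded face of $\un\la\ov\mu$ contains the lower half of a bounded face of $\un\la\ov\la$. So $\alpha_{\la\mu}\leq\alpha_{\la\la}$, likewise $\alpha_{\la\mu}\leq\alpha_{\mu\mu}$, and the degrees are non-negative.
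\end{proof}

\section{The categories $\Perv(\cX_\kappa,\Bbbk)$ diagrammatically}

\subsection{The isomorphism theorem}
Let $\Delta^\nu$ and $\nabla^\nu$ be the standard and costandard perverse sheaves of the cell of $\cX_\kappa$ labelled $\nu$. Over a field, let $\IC^\nu$ be the corresponding simple object. On $B\backslash G$ we write $\Delta_x$, $\nabla_x$, $\IC_x$ for $x\in W$. An object has a \emph{standard flag} if it is an iterated extension of standard objects, and similarly for costandard flags.

\begin{theorem}\label{thm:main}
The category $\Perv(\cX_\kappa,\Bbbk)$ has a projective generator $\bigoplus_\la\cQ_\la$ with endomorphism algebra $A=\Bbbk\otimes\B_n(0,\kappa)$, such that $\Hom(\cQ_\mu,\cQ_\la)=1_\la A1_\mu$. The object $\cQ_\la$ has a standard flag whose factors are the $\Delta^\nu$ with $\nu\in\Or(\un\la)$, each occurring once. There are equivalences
\[
\Perv(\cX_\kappa,\Bbbk)\simeq A\Mod,\qquad D(\cX_\kappa,\Bbbk)\simeq D^b(A\Mod).
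\]
\end{theorem}

We use the following standard facts on $\cX_\kappa$ and $B\backslash G$; see \cite{Achar} for the formalism with coefficients in $\Bbbk$. The complex $\RHom$ from a standard to a costandard object is $\Bbbk$ if their cells agree and zero otherwise. Extension of scalars commutes with $\RHom$ and with all sheaf functors used below. The part ${}^pD^{\leq0}$ is generated under extensions and direct summands by the shifts $\Delta[i]$, $i\geq0$, of the standard objects.

Call an object $\cP$ with integer coefficients \emph{good} if it has a standard flag and $\RHom(\cP,\Delta)$ is a free abelian group in degree zero for every standard object $\Delta$. By the above, its extension of scalars $\cP_\Bbbk$ is perverse and satisfies
\begin{equation}\label{good}
\Hom(\cP_\Bbbk,\mathcal F[i])=0\qquad\text{for all perverse $\mathcal F$ and all $i\neq0$}.
\end{equation}
Morphism spaces between good objects are free and commute with extension of scalars.

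Suppose that $\Bbbk$ is a field. The socle of a costandard object is the simple object of its cell, and its other composition factors belong to smaller cells. So every simple quotient of $\cP_\Bbbk$ belongs to a cell occurring in the standard flag, and a cell of least dimension in the flag does give a simple quotient.

\subsection{Projective objects on the flag variety}
Let $U\subset B$ be the unipotent radical. Consider complexes of sheaves of abelian groups on $U\backslash G$ which are locally constant along the $B$-orbits. Left and right monodromy make their category $R$-bilinear. Let $\tilde\Delta_x$ and $\tilde\nabla_x$ be the $!$- and $*$-extension of the shifted free local system on the orbit of $x$. Then $\RHom(\tilde\Delta_x,\tilde\nabla_y)$ is $R$ if $x=y$ and zero otherwise.

Let $m_x(\bi)$ be the coefficient of $x$ in $(1+s_{i_1})\cdots(1+s_{i_r})\in\Z W$. The following result holds for all adjoint groups. It is \cite[Theorem 6.26, Corollary 6.27]{EE}; see \cite{Taylor} for field coefficients.

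\begin{theorem}[Eberhardt--Eteve]\label{thm:EE}
Let $\tilde\cT(\bi)$ be the convolution product of the tilting sheaves of the simple reflections $s_{i_1},\dots,s_{i_r}$. It has a flag with factors $\tilde\Delta_x$ and a flag with factors $\tilde\nabla_x$. Soergel's functor $\mathbb V$ is $R$-bilinear, sends $\tilde\cT(\bi)$ to $\BS(\bi)$, and is fully faithful on these objects.
\end{theorem}

The functor $\mathbb V$ takes $\tilde\Delta_x$ and $\tilde\nabla_x$ to the regular bimodule twisted by $x$. Counting these over the fraction field of $R$ shows that $x$ occurs $m_x(\bi)$ times in either flag.

\begin{prop}\label{prop:flag}
There are good objects $\cP(\bi)$ on $B\backslash G$ in whose standard flags $\Delta_{w_0x}$ occurs $m_x(\bi)$ times, and isomorphisms
\[
\Hom(\cP(\bj),\cP(\bi))\cong\Z\otimes_R\Hom_{R\otimes R}(\BS(\bj),\BS(\bi))
\]
compatible with composition. Here $R\to\Z$ is the augmentation.
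\end{prop}

\begin{proof}
Let $p\colon U\backslash G\to B\backslash G$ be the projection, a $T$-torsor. Since $T$ is the product of a compact torus and a vector group, $p_!$ and $p_*$ agree up to a fixed shift on complexes which are locally constant along the fibres. On each orbit they take the free local system to a shift of the constant sheaf $\Z$. So a shift of $p_!$ takes $\tilde\Delta_x$ to $\Delta_x$ and $\tilde\nabla_x$ to $\nabla_x$. Let $\cT(\bi)$ be the image of $\tilde\cT(\bi)$.

Left monodromy becomes trivial after applying $p_!$, which gives maps
\[
\Z\otimes_R\Hom(\mathcal F,\mathcal G)\to\Hom(p_!\mathcal F,p_!\mathcal G).
\]
They are bijective for $\mathcal F=\tilde\Delta_x$ and $\mathcal G=\tilde\nabla_y$. For $\mathcal F$ with a standard flag and $\mathcal G$ with a costandard flag, the $\Hom$ spaces are free and exact in both variables. By induction along the flags, the maps are bijective in that case too. So the $\cT(\bi)$ have the required morphism spaces.

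Finally we apply the Radon transform as in \cite{BBM}. With any coefficients we have $\Delta_x\star\Delta_y\cong\Delta_{xy}$ when lengths add, and $\nabla_{x^{-1}}$ is a convolution inverse of $\Delta_x$ \cite[Chapter 7]{Achar}. So $\Delta_{w_0}\star-$ is an autoequivalence taking $\nabla_x$ to $\Delta_{w_0x}$. The object $\cP(\bi)=\Delta_{w_0}\star\cT(\bi)$ has the stated standard flag. It is good because $\RHom(\cP(\bi),\Delta_{w_0y})=\RHom(\cT(\bi),\nabla_y)$.
\end{proof}

\subsection{Projective objects on the Grassmannian}
Let $\pi\colon B\backslash G\to\cX_\kappa$ be the projection and $d$ its relative dimension. The functor $\pi^\dagger=\pi^*[d]$ is t-exact, with left adjoint $\pi_\dagger=\pi_![d]$. Put $\cP_\la=\cP(\bi_\la)$ and $\cQ_\la=\pi_\dagger\cP_\la$.

\begin{lemma}\label{lem:Q}
The object $\cQ_\la$ is good and has the standard flag stated in Theorem~\ref{thm:main}. The group $\Hom(\cQ_\mu,\cQ_\la)$ has rank $|\Or(\un\la\ov\mu)|$.
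\end{lemma}

\begin{proof}
Let $\mathcal F$ be $\Delta^\nu$ or $\nabla^\nu$. For every field $\F$ the complex
\[
\F\otimes^L\RHom(\cQ_\la,\mathcal F)=\RHom((\cP_\la)_\F,\pi^\dagger\mathcal F_\F)
\]
lies in degree zero by \eqref{good}. So $\RHom(\cQ_\la,\mathcal F)$ is free and lies in degree zero. For $\mathcal F=\nabla^\nu$ this says that $\cQ_\la$ restricts on each cell to a free constant sheaf in the perverse degree. Hence $\cQ_\la$ has a standard flag and is good.

Write $x=uy$ with $u\in W_P$ and $y$ shortest in its coset. The cell of $w_0x$ is an affine space bundle of rank $d-\ell(u)$ over the cell labelled $oy$. So $\pi_\dagger\Delta_{w_0x}=\Delta^{oy}[\ell(u)]$. The multiplicities in $\cQ_\la$ are therefore the coefficients of $N_o(1+s_{i_1})\cdots(1+s_{i_r})$ in the module induced from the sign representation of $W_P$. Here $N_\nu$ is the basis given by the shortest representatives. In this module $N_\nu(1+s)$ is $N_\nu+N_{\nu s}$ if $\nu s\neq\nu$, and zero otherwise. So the coefficients count admissible paths, and Lemma~\ref{lem:reduced} gives the flag.

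Over a field, $\Delta^\nu$ and $\nabla^\nu$ have the same composition factors by Verdier duality. So $\Hom(\cQ_\mu,\Delta^\nu)$ has the same rank as $\Hom(\cQ_\mu,\nabla^\nu)$, namely $[\nu\in\Or(\un\mu)]$. Summing over the flag of $\cQ_\la$ gives the last claim.
\end{proof}

\begin{lemma}\label{lem:kernel}
Over any field, $\pi_\dagger\colon\Hom(\cP_\mu,\cP_\la)\to\Hom(\cQ_\mu,\cQ_\la)$ is surjective. Each element of its kernel is a sum of morphisms factoring through objects $\cP(\bj)$ with $j_1\geq1$.
\end{lemma}

\begin{proof}
On perverse sheaves $\pi^\dagger$ is fully faithful, and its image is closed under subquotients \cite[4.2.5, 4.2.6]{BBD}. So the unit $\cP_\la\to\pi^\dagger\cQ_\la$ has image $\pi^\dagger\cQ'$ for some $\cQ'\subset\cQ_\la$. By adjunction the identity of $\cQ_\la$ factors through $\cQ'$. Hence we have an exact sequence
\[
0\to\mathcal N\to\cP_\la\to\pi^\dagger\cQ_\la\to0 .
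\]
Since $\cP_\mu$ is projective, the map in the lemma is surjective with kernel $\Hom(\cP_\mu,\mathcal N)$.

Let $\mathcal F$ be perverse on $\cX_\kappa$. The fibres of $\pi$ have only even cohomology and $\cX_\kappa$ is simply connected. So $\pi_*\pi^*\mathcal F$ is an iterated extension of even shifts of $\mathcal F$, and \eqref{good} gives $\Ext^1(\pi^\dagger\cQ_\la,\pi^\dagger\mathcal F)=0$. Moreover $\Hom(\pi^\dagger\cQ_\la,\pi^\dagger\mathcal F)\to\Hom(\cP_\la,\pi^\dagger\mathcal F)$ is bijective. It follows that $\Hom(\mathcal N,\pi^\dagger\mathcal F)=0$.

If $x$ is shortest in $W_Px$, then $\IC_{w_0x}$ lies in the image of $\pi^\dagger$. So every simple quotient of $\mathcal N$ is $\IC_{w_0x}$ for an $x$ having a reduced word $\bj$ with $j_1\geq1$. This simple object is a quotient of $\cP(\bj)$. Hence $\mathcal N$ is a quotient of a sum of such $\cP(\bj)$, and any morphism $\cP_\mu\to\mathcal N$ lifts to that sum.
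\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
At $t=1$ the character $\chi_o$ becomes the augmentation, and $(a,b)$ becomes $(0,\kappa)$. So Theorem~\ref{thm:comparison} and Proposition~\ref{prop:flag} give surjections
\[
\Phi_1\colon\Hom(\cP_\mu,\cP_\la)\to{}_\la\B_n(0,\kappa)_\mu
\]
compatible with composition. The map $\pi_\dagger$ is surjective over $\Z$, since by Lemma~\ref{lem:kernel} it is surjective modulo every prime.

By Lemma~\ref{lem:kernel} over $\Q$ and Theorem~\ref{thm:comparison}, 3.), the map $\Phi_1$ kills the kernel of $\pi_\dagger$ rationally. It does so integrally too, because its target is torsion-free. We obtain surjections $\Hom(\cQ_\mu,\cQ_\la)\to{}_\la\B_n(0,\kappa)_\mu$. Both sides are free of the same rank by Lemmas~\ref{lem:basis} and~\ref{lem:Q}, so these are isomorphisms. As the $\cQ_\la$ are good, the isomorphisms persist after extending scalars to $\Bbbk$.

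Now work over $\Bbbk$ and let $\cQ=\bigoplus_\la\cQ_\la$, which is projective by \eqref{good}. The flag of $\cQ_\la$ contains $\Delta^\la$ once, and otherwise only factors $\Delta^\nu$ with $\ell(\nu)<\ell(\la)$. So $\cQ$ generates $D(\cX_\kappa,\Bbbk)$ as a thick subcategory. By \eqref{good}, $\Hom(\cQ,\mathcal F)\neq0$ for every non-zero perverse sheaf $\mathcal F$. This $\Bbbk$-module is finitely generated, so $\mathcal F$ is a quotient of a finite sum of copies of $\cQ$. Therefore $\Hom(\cQ,-)$ is an equivalence onto right $A$-modules, which the anti-automorphism turns into left modules. Finally, \eqref{good} shows that morphisms of positive degree between perverse sheaves are effaceable. So the realization functor is an equivalence \cite[3.1.16]{BBD}.
\end{proof}

\section{Passage to type ${\rm D}_{n+1}$ and the prime $2$}

\subsection{The algebra of Ehrig and Stroppel}
Let $k=n+1$. We recall $\D_k$ from \cite{ES}, numbering the vertices $0,\dots,n$. For a weight $\la$ let $\la^\dagger=\la_0\la_1\cdots\la_n$, where $\la_0$ is chosen to make the number of $\wedge$'s even.

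The \emph{dotted} cup diagram of $\la^\dagger$ has the usual cups for the pairs $\vee\wedge$. The remaining $\wedge$'s are joined in pairs from the left by dotted cups. All other vertices carry rays, dotted if the label is $\wedge$. An orientation has opposite labels on undotted cups, equal labels on dotted cups, $\vee$ on undotted rays and $\wedge$ on a dotted ray.

The algebra $\D_k$ has a basis of oriented dotted circle diagrams. Such a diagram is identified with the monomial $\prod X_{t(C)}$, taken over the circles $C$ whose rightmost vertex $t(C)$ is labelled $\vee$. Here $X_j^2=0$, and $X_i=-X_j$ along undotted and $X_i=X_j$ along dotted cups and caps. The product of elements of shapes $(\la^\dagger,\mu^\dagger)$ and $(\mu^\dagger,\eta^\dagger)$ is computed as follows \cite[\S\S5.3, 5.5, 6.2]{ES}.
\begin{enumerate}[(D1)]
\item Append $k$ new labels $\wedge$ to all weights. We write $\hat\la$ for the extension of $\la^\dagger$. The extended diagrams have no rays.
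\item Stack the two diagrams. Replace the cup-cap pairs of the middle section one by one by two vertical segments, always taking the pair $i<j$ with the largest $j$. If two circles merge, keep the polynomial. If a circle splits, multiply it by $(-1)^{j}(X_j-X_i)$ for an undotted pair and by $(-1)^{j}(X_j+X_i)$ for a dotted pair. If the diagram is not orientable, the result is zero.
\item Discard all basis vectors in which a new label is $\vee$, and remove the new vertices.
\end{enumerate}
The sign in \cite{ES} is given by the position of the left vertex, which is $i+1\equiv j\pmod 2$ in our numbering. The structure constants are integers, so the basis spans a ring $\D_k^\Z$. It is non-negatively graded, and its degree zero part is spanned by $2^n$ orthogonal idempotents.

\begin{theorem}\label{thm:typeD}
There is an idempotent $e=\sum_\la e_\la$ in $\B=\B_n(0,1)$, with $e_\la\in{}_\la\B_\la$, such that $e\B e\cong\D_{n+1}^\Z$ and $\B e\B=\B$. The isomorphism takes $e_\la$ to the idempotent of $\la^\dagger$.
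\end{theorem}

\begin{proof}
We set $b=1$ and keep $a$ as a variable until the end of Step 4. For a dotted diagram $E$, possibly stacked, let $\cO^\dagger(E)$ be the $\Z[a]$-algebra of functions on its orientations generated by the $x_j=a[\nu_j=\vee]$. We have $x_j^2=ax_j$. Along a cup or cap we have $x_i+x_j=a$ if it is undotted and $x_i=x_j$ if it is dotted. So if $E$ is orientable, the square-free monomials in the $x_{t(C)}$ form a basis. Modulo $a$ we recover the polynomials in the $X_j$ used above.

\smallskip\noindent\emph{Step 1: The idempotents.} Let $e_\la$ be the indicator function of the set of $\nu\in\Or(\un\la)$ such that $\sigma_F(\nu)=\sigma_F(\la)$ for all wall faces $F$ of $\un\la\ov\la$ of colour $b$. It is a product of factors $y_F$ and $1-y_F$, so it lies in $\cO(\un\la\ov\la)$.

Let $w_1<\dots<w_m$ be the vertices on wall arcs. By \eqref{adjacent}, the conditions on $\nu$ say that $\nu_{w_2}=\nu_{w_3}$, $\nu_{w_4}=\nu_{w_5}$, and so on, and that $\nu_{w_m}=\wedge$ if $m>0$ is even. The dotted diagram of $\la^\dagger$ joins $0$ to $w_1$, and joins $w_2$ to $w_3$, $w_4$ to $w_5$, and so on, by dotted cups. For $m=0$ the vertex $0$ carries a ray. The condition imposed by the arc at $0$ follows from the others by parity. Hence $e_\la(\nu)=1$ if and only if $\nu^\dagger$ orients the dotted diagram of $\la^\dagger$.

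The elements of ${}_\la(\B_n)_\la$ act by pointwise multiplication. So $e_\la\B_n(a,1)e_\mu$ is the restriction of $\cO(\un\la\ov\mu)$ to the set $O_{\la\mu}$ of orientations of the dotted circle diagram of $(\la^\dagger,\mu^\dagger)$. On $O_{\la\mu}$ all wall faces of colour $b$ have constant sign. A bounded wall face $F$ of colour $a$ is adjacent to one of them at some vertex $j$, so $y_F$ is $x_j$ or $a-x_j$. Also $\nu_0=\pm\sigma_0$, so $x_0$ is $y_F$ or $a-y_F$ for the face $F$ of gap $0$. Therefore $e_\la\B_n(a,1)e_\mu$ is the ring $\cO^\dagger$ of this dotted circle diagram.

\smallskip\noindent\emph{Step 2: Lifting the surgeries.} Consider a step $E\to E'$ of (D2), at $i<j$. Send $f\in\cO^\dagger(E)$ to the following function. It vanishes on the orientations of $E'$ which are not orientations of $E$. On the others it equals $f$ for a merge and $(-1)^ja\nu_jf$ for a split.

For a merge of an orientable diagram every orientation of $E'$ orients $E$, so this map keeps the polynomial. For a split it is multiplication by $(-1)^j(x_j-x_i)$ or by $(-1)^j(x_j+x_i-a)$. So it lifts (D2).

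Restriction to the orientations with all new labels $\wedge$ lifts (D3). Indeed, if there are such orientations, it kills the $x_{t(C)}$ of the circles through new vertices and keeps the others. If there are none, both maps vanish.

Hence $\D_k^\Z$ is the reduction modulo $a$ of $e\B_n(a,1)e$ with the following product. At $\nu\in O_{\la\eta}$ its value is zero unless $\nu\in O_{\mu\mu}$, and then it is
\[
\hat\omega(\nu)f(\nu)g(\nu),\qquad \hat\omega=\prod_{\text{splits}}(-1)^ja\hat\nu_j .
\]

\smallskip\noindent\emph{Step 3: Counting faces.} Fix such a $\nu$ and label both number lines by $\hat\nu$. Extend $\sigma_g$ and $\rho_g$ to the new gaps by \eqref{adjacent}. The new signs do not depend on $\nu$. Regard each diagram $E$ occurring in (D2) as a union of circles in the whole plane. By our order of surgeries, the outer side of each dotted arc lies in the unbounded face. As in Lemma~\ref{lem:faces}, $\rho_g$ is therefore constant on each bounded face. Let $\hat\rho(E)$ be the product of these values.

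In a merge at $i<j$, the faces inside the cup and inside the cap are distinct and become one. So $\hat\rho(E')=\hat\rho(E)/\rho_{j-1}$.

In a split these two faces coincide, and the face between cup and cap is cut in two. The pieces contain the gaps $i-1$ and $j$. If the pair is undotted, then $\rho_{i-1}=\rho_j$. If it is dotted, then the piece containing gap $i-1$ is unbounded. In both cases $\hat\rho(E')=\hat\rho(E)\rho_j$.

Thus $\rho_{j-1}\hat\rho(E')/\hat\rho(E)$ is $1$ for a merge and $\rho_{j-1}\rho_j=(-1)^ja\hat\nu_j$ for a split. Write $\hat\rho_{\la\mu}$ for the value of $\hat\rho$ on the dotted circle diagram of $(\hat\la,\hat\mu)$. The product of the $\rho_{j-1}$ over all surgeries is $\hat\rho_{\mu\mu}$, so
\begin{equation}\label{hatomega}
\hat\omega=\frac{\hat\rho_{\mu\mu}\,\hat\rho_{\la\eta}}{\hat\rho_{\la\mu}\,\hat\rho_{\mu\eta}}.
\end{equation}

\smallskip\noindent\emph{Step 4: Comparing the products.} Suppose $O_{\la\mu}\neq\emptyset$. We pass from $\un\la\ov\mu$ to the dotted diagram of $(\hat\la,\hat\mu)$ in two stages.

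First append the new labels and form the circle diagram, in our sense, on $2n+1$ vertices. The bounded faces of $\un\la\ov\mu$ are kept. Every other face contains one of the gaps $n,\dots,2n+1$, and only one, since these gaps have different heights.

Then, in each half, join the vertex $0$ to the first wall arc and join the other wall arcs in consecutive pairs. This unites all wall faces of colour $b$ into the unbounded face and keeps the remaining faces.

All bounded faces gained or lost have constant sign on $O_{\la\mu}$. No face of colour $a$ is lost, and one is gained for each even $g\in\{n,\dots,2n+1\}$. Hence
\[
\hat\rho_{\la\mu}=\varepsilon_{\la\mu}\,a^N\rho_{\la\mu}\quad\text{on }O_{\la\mu},
\]
with a constant sign $\varepsilon_{\la\mu}$ and an integer $N$ depending only on $n$. Comparing \eqref{hatomega} with \eqref{product}, we see that multiplying the $(\la,\mu)$-component by $\varepsilon_{\la\mu}\varepsilon_{\mu\mu}$ identifies the two products. Setting $a=0$ gives $e\B e\cong\D_k^\Z$.

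\smallskip\noindent\emph{Step 5: Morita equivalence.} Let $p$ be a prime. By Theorem~\ref{thm:main}, $\F_p\otimes\B$ has $2^n$ simple modules. So does $\F_p\otimes e\B e\cong\F_p\otimes\D_k^\Z$. Hence $e$ kills no simple module, and $\F_p\otimes(\B/\B e\B)=0$. As this holds for all $p$, the finitely generated group $\B/\B e\B$ is zero.
\end{proof}

\begin{corollary}\label{cor:typeD}
For $k\geq2$ we have $\Perv(Y_k,\Bbbk)\simeq(\Bbbk\otimes\D_k^\Z)\Mod$, and $D(Y_k,\Bbbk)$ is the bounded derived category of this category. If $\Bbbk$ is a field, then $\IC^\la$ corresponds to the simple module labelled $\la^\dagger$.
\end{corollary}

\begin{proof}
The equivalences follow from Theorems~\ref{thm:main} and~\ref{thm:typeD}. Over a field, the summands $e_\la\cQ_\la$ are the pairwise non-isomorphic indecomposable projectives. The top of $e_\la\cQ_\la$ is $\IC^\mu$ with $\mu=\la$ or $\ell(\mu)<\ell(\la)$. Since $\la\mapsto\mu$ is a bijection, induction on the length gives $\mu=\la$.
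\end{proof}

\subsection{The Lagrangian Grassmannian}

\begin{corollary}\label{cor:lagrangian}
\begin{enumerate}[1.)]
\item If $2$ is invertible in $\Bbbk$, then
\[
\Perv(\cX_2,\Bbbk)\simeq\Perv(\cX_1,\Bbbk)\simeq(\Bbbk\otimes\D^\Z_{n+1})\Mod .
\]
\item Let $\Bbbk$ be a field of characteristic $2$. Then $\cQ_\la$ is the projective cover of $\IC^\la$ in $\Perv(\cX_2,\Bbbk)$, and $\Bbbk\otimes\B_n(0,0)$ is the basic algebra of this category. The multiplicity of $\IC^\la$ in $\Delta^\nu$ is $1$ if $\nu$ orients $\un\la$, and $0$ otherwise. For $n\geq2$ the category is not equivalent to $\Perv(\cX_1,\Bbbk)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For a basis vector $f$ let $\beta(f)\in\Z$ be the exponent of $b$ in $\tilde f$. By the proof of Theorem~\ref{thm:algebra}, the coefficient of a basis vector $h$ in $f\cdot g$ contains $b$ to the power $\beta(f)+\beta(g)-\beta(h)$. If $2$ is invertible, then $f\mapsto2^{\beta(f)}f$ is therefore an isomorphism $\Bbbk\otimes\B_n(0,2)\to\Bbbk\otimes\B_n(0,1)$. This proves 1.).

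In characteristic $2$ both $a$ and $b$ specialize to zero. By Lemma~\ref{lem:basis}, $\End(\cQ_\la)$ is the quotient of $\Bbbk[z_F]$ by the squares $z_F^2$, where $F$ runs through the bounded faces of $\un\la\ov\la$. This ring is local. So $\cQ_\la$ is indecomposable, and it has $\IC^\la$ as a quotient. The multiplicity of $\IC^\la$ in $\Delta^\nu$ is $\dim\Hom(\cQ_\la,\Delta^\nu)$, which was computed in the proof of Lemma~\ref{lem:Q}.

For $\la=\wedge\cdots\wedge$ the algebra $\End(\cQ_\la)$ has dimension $2^n$. For an indecomposable projective module over $\Bbbk\otimes\D^\Z_{n+1}$ the corresponding dimension is $2^c$, where $c\leq(n+1)/2$ is its number of cups. If $n\geq2$, then $c<n$, so the two categories are not equivalent.
\end{proof}

\end{document}
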